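# Synchronization from random insertions and deletions: a counting proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the main theorem of Venkataramanan, Swamy and Ramchandran on interactive file synchronization. Three short counts replace their two-parameter recurrence and induction. The error bound follows from the same counts and improves by a factor of $\log n$. The published communication bounds fail for one deletion and one insertion. We prove them as stated whenever the number of edits exceeds an explicit constant, and for any number of edits from two upward after a recoding of the messages.

## 1. Previous results and what is new

Alice holds a uniformly random $X\in\{0,1\}^n$. Bob holds $Y$, obtained from $X$ by $d$ deletions and $i$ insertions at random positions, where $t=d+i=o(n/\log n)$. Logarithms are binary.

Building on [2], Venkataramanan, Swamy and Ramchandran [1] gave a protocol by which Bob learns $X$. It uses anchors and hashes of $c\log n$ bits, with $c>3/2$. Let $P_e$ be its error probability, and let $N_A$ and $N_B$ be the numbers of bits sent by Alice and Bob. Theorem 1 of [1] states that, for large $n$,

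$$P_e<\frac{t\log n}{n^c}+\frac1{n^{2(c-1)}},\tag{1}$$

$$\mathbb E N_A<\big((4c+2)t-(3c+1)\big)\log n,\tag{2}$$

$$\mathbb E N_B<10(t-1)+1.\tag{3}$$

The proof in [1] assembles six contributions into a recurrence in $(d,i)$ and bounds it by induction through double binomial sums. A separate argument gives (1). I know of no simpler proof, and later analyses of related deletion protocols [3, 4] also use recurrences. Haeupler [5] attains the optimal order $t\log(n/t)$ with a different protocol, which does not give the constants above.

**Theorem.** Fix $c>3/2$ and let $2\le t=o(n/\log n)$.

**(a)** The protocol of [1] satisfies $P_e=O(t/n^c)$ and
$$\mathbb E N_A\le\Big((4t-1)c+\tfrac32t+o(t)\Big)\log n,\qquad \mathbb E N_B\le\tfrac{17}2t-4+o(t).\tag{4}$$

**(b)** Hence, for large $n$, (1) holds, and (2) and (3) hold whenever $t>4c+2$.

**(c)** With the linear hash of [1] and a recoding of the messages, (1)–(3) hold for large $n$ and every $t\ge2$. The rules for testing and splitting are unchanged.

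**(d)** Without recoding, (2) and (3) are false for $d=i=1$.

By (d), some restriction on small $t$ in (b) is unavoidable. The proof in [1] allows one hash per anchor, but an anchor can trigger two. For the original encoding and $t\le4c+2$, our communication bound is only (4). For $t=1$ there is a single error-free exchange, and (3) reads $1<1$.

The new argument is the count in Section 3. Section 4 proves that the protocol splits the edits almost fairly and that mishaps cost little. In [1], these points are examined for the first split and then carried through the recursion. Here they are settled once for the whole run.

For exactly fair splits, our tree is the one familiar from collision resolution [6], and estimates of its size are classical [7]. We do not use those estimates, or any lemma of [1].

## 2. The model and the protocol

The edits occupy $t$ distinct, uniformly random positions of $X$. A deletion removes the bit at its position, and an insertion adds a bit after it. The inserted values are fixed in advance; independent random values are covered by conditioning.

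Put $m=\lceil c\log n\rceil$. The hash $h$ has $m$ bits and is chosen independently of the input. Two distinct strings of equal length collide with probability at most $2^{-m}$. The protocol has constants $\kappa\ge1$, $L>1$ and $0<\alpha<1$. Implied constants may depend on these and on $c$, and $n$ is always large.

We use two standard facts.

- **VT decoding [8].** A string $x$ can be recovered from its length, its *syndrome* $\sum_q qx_q \bmod(|x|+1)$, and any string obtained from $x$ by one deletion or insertion.
- **Hoeffding's inequality [9].** In at most $j$ draws without replacement, the number of draws from a given subset deviates from its mean by more than $\Delta$ with probability at most $2e^{-2\Delta^2/j}$.

The protocol works on *pieces* $(x,y)$, starting from $(X,Y)$. The *class* of a piece is $0$, $1$ or $2$ according as its two lengths differ by zero, one or more.

1. **Test.** In class 0, Alice sends $h(x)$. In class 1, she also sends the syndrome. Bob's candidate is $y$ or its VT decoding. He reports in one bit whether it has the right hash. If it does, the piece is finished.
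2. **Split.** If the piece is unfinished and $|x|<2Lm$, Alice sends $x$. For a longer unfinished piece she sends an *anchor*, the central $m$ bits of $x$. Bob aligns the centres of $x$ and $y$ and looks for the anchor within $\kappa\sqrt{|y|}/2$ places of its aligned position. He takes the match nearest the centre, breaking ties by a fixed rule. While there is no match, Alice sends another anchor, adjacent to those already sent and as central as possible. (If none fits, she sends the rest of $x$.) The parts to the left and right of the match form two new pieces. Each reply to an anchor takes four bits, and gives either "no match" or the two new classes.
3. **Cutoff.** Once more than $\alpha n$ bits have been sent, they stop and Alice sends $X$.

We read the search window of [1] as moving with a retried anchor. The analysis in [1] presumes this, since it expects an unedited retry to be found. Part (d) does not depend on this reading.

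A *message* is one transmission by Alice, of $O(m)$ bits, together with Bob's reply of $O(1)$ bits. We count the transmission of $X$ at the cutoff as $\lceil n/m\rceil$ messages. Every run then has $O(n/m)$ messages. Therefore:

> An event of probability $o(tm/n)$ contributes $o(t)$ messages in expectation. We call such an event *negligible*.

The *exact run* is the run in which hash comparisons are replaced by true equality tests, at the same cost. It always outputs $X$, because Bob has received or verified every bit of his output.

## 3. The count

We describe the run by a binary tree of intervals of positions, with root $(0,n]$. An internal node is called a *split*. It contains at least two edits and is cut into its two children. A node is *balanced* if its numbers of deletions and insertions differ by at most one. It is *odd* if it contains an odd number of edits.

The *pattern* of a split records the kinds of its edits from left to right, and how many lie left of the cut. A *fair split* drops $j\ge2$ given edits independently and uniformly into a real interval and cuts it in half. Their order is then uniformly random, and the number on the left is an independent $\mathrm{Bin}(j,\frac12)$ variable.

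**Proposition.** One can attach such a tree to the input so that the following hold.

**(A)** If a bounded function $\varphi$ of patterns has mean at most $0$ under every fair split, then $\mathbb E\sum_{\text{splits}}\varphi\le o(t)$.

**(B)** Apart from $o(t)$ messages in expectation, the exact run sends at most one anchor per split and one test per balanced node. These tests include a syndrome only at odd nodes.

We prove this in Section 4. Let $S$ be the number of splits, $H$ the number of balanced splits, and $V$ the number of odd nodes.

**Splits.** On average, a fair split of $j$ edits has $2^{1-j}$ children with no edit and $j2^{1-j}$ children with exactly one. The first number is at most half the second. The tree has at most $t$ leaves with one edit, so by (A) it has on average at most $t/2+o(t)$ empty leaves. There are $S+1$ leaves, and at most $t$ are nonempty. Hence
$$\mathbb ES\le\tfrac32t-1+o(t).\tag{5}$$

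**Balanced splits.** Call two consecutive edits *mixed* if one is a deletion and the other an insertion. The expected number of mixed pairs is $2di/t\le t/2$, and each is separated at most once. Consider a fair split of $j$ balanced edits, and let $k$ be $j$ rounded up to an even number. Since $k\le2^{j-1}$, the cut separates a mixed pair with probability
$$(1-2^{1-j})\,\frac{2\lfloor j/2\rfloor\lceil j/2\rceil}{j(j-1)}=\frac{1-2^{1-j}}{2(1-1/k)}\ge\frac12 .$$
Apply (A) to $\varphi=\mathbf 1[\text{balanced}]-2\cdot\mathbf 1[\text{separates a mixed pair}]$. This gives
$$\mathbb EH\le t+o(t).\tag{6}$$

**Odd nodes.** A fair split has one odd child on average. Adding the root, (A) gives
$$\mathbb EV\le\mathbb ES+\mathbf 1[t\text{ odd}]+o(t)\le\tfrac32t+o(t).\tag{7}$$

**Proof of (a) and (b).** There are at most $S+1+H$ balanced nodes, so the exact run makes $O(t)$ tests on average. The strings it compares do not depend on $h$. The real run agrees with the exact run unless one of these tests has a collision, which has probability $O(t)2^{-m}$. Hence $P_e=O(t/n^c)$, and collisions are negligible. By (B),
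$$\mathbb EN_A\le m\,\mathbb E(2S+1+H)+\lceil\log(n+1)\rceil\,\mathbb EV+o(tm),$$
$$\mathbb EN_B\le 4\,\mathbb ES+\mathbb E(S+1+H)+o(t).$$
Substituting (5)–(7) gives (4).

The right sides of (2) and (3) exceed the main terms of (4) by $(t/2-2c-1)\log n$ and $3t/2-5$. For integers $t>4c+2$, these margins are $\Omega(t\log n)$ and $\Omega(t)$, so they absorb the error terms. ∎

## 4. Proof of the Proposition

Put $g=n/t$ and $K=\lfloor(g/m)^{1/4}\rfloor$. Then $K\to\infty$ and $g\ge K^4m$. For a node $(a,b]$, write $\ell=b-a$ for its length and $j$ for its number of edits.

### 4.1 The tree

Let $f(p)$ be the number of insertions minus the number of deletions at positions up to $p$. The edits turn $X(a,b]$ into $Y(a+f(a),b+f(b)]$.

A match $X(u,u+m]=Y(u+s,u+m+s]$ has *shift* $s$. Call it *honest* if $s=f(p)$ for some $p\in[u,u+m]$. An anchor containing no edit always has an honest match, and an edited anchor may have one too.

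Give the root the piece $(X,Y)$. A node is split exactly when
$$j\ge2\quad\text{and}\quad \ell\ge Kjm.$$
To split it, carry out step 2 on its piece, ignoring the window and all dishonest matches. Cut the node at the least $p$ that witnesses the honesty of the chosen match. Give the two new pieces to the children.

The piece of a node is thus the pair $X(a,b]$, $Y(a+f(a),b+f(b)]$ with a common prefix and a common suffix removed, each of at most $m$ bits. Such removal preserves the length difference and the subsequence relation. So only balanced nodes are tested, only odd nodes need syndromes, and a node with $j\le1$ passes its test.

Every failed anchor contains an edit, so one of the first $j+1$ anchors succeeds. These all lie within $2jm\le2\ell/K$ of the midpoint of the node. Hence each child has length at most $2\ell/3$.

Call $(a+3jm,\,b-3jm]$ the *interior* of a split. It contains the first $j+1$ anchors.

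**Lemma.** The anchors tried at the proper ancestors of a split avoid its interior. The construction from the root down to the split is unaffected if we change bits of $X$ in the interior, or move edits within the interior.

*Proof.* These changes preserve $f$ outside the interior, and they preserve the edit count of every ancestor.

Consider an ancestor whose cut is at most $a$; the other case is symmetric. Its anchors tile an interval. Any of its anchors $(u,u+m]$ with $u>a$ has failed, and so contains an edit. Since $(a,b]$ has only $j$ edits, all these anchors end by $z=a+(j+1)m$.

Finding their honest matches uses $X$ and $f$ up to $z$, and $Y$ up to $z+f(z)+m$. This prefix of $Y$ is produced by the positions up to $z+m+j\le a+3jm$. So each ancestor, from the root down, is split as before. ∎

### 4.2 Proof of (A)

Group the splits into *scales* $2\lambda/3<\ell\le\lambda$, where $\lambda=g(3/2)^k$ and $k\in\mathbb Z$. Nodes of one scale are disjoint. So a scale has

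- at most $3n/(2\lambda)$ splits;
- at most $t^2\lambda/n$ splits on average, since each contains two edits at distance less than $\lambda$;
- at most $t/K$ splits with $j>K$.

Summing the first bound over $\lambda\ge g$ and the second over $\lambda<g$ gives $\mathbb ES=O(t)$.

Call a split *typical* if $g/K\le\ell\le Kg$ and $j\le K$. Typical splits occupy $O(\log K)$ scales. By the three bounds, there are on average $O(t\log K/K)$ atypical splits.

Put $w=3Km$, and call a point $p$ *spoiled* if $(p-w,p+w]$ contains an edit. The cut of a typical split is within $w$ of its midpoint. It can therefore be spoiled only by an edit within $2w$ of the midpoint. By the Lemma, the edits in the interior of a given split are uniformly placed there. So this has conditional probability $O(jw/\ell)=O(1/K)$. Including the atypical splits,
$$\mathbb E\,\#\{\text{spoiled cuts}\}=O(t\log K/K).\tag{8}$$

Each of the points $0$ and $n$ is spoiled with probability at most $tw/n=O(K^{-3})$. A point is an end of at most two nodes per scale. Hence, on average, all but $O(t\log^2K/K)=o(t)$ splits are typical with both ends unspoiled. Call these splits *clean*.

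Condition on $(a,b]$ being a clean split with a given set of edits. By the Lemma, their positions are a uniform sample without replacement from $(a+w,b-w]$. This interval is symmetric about the midpoint. Couple the sample with independent uniform real points of the interval, rounded up. The pattern is that of a fair split unless two positions coincide or one falls within $w$ of the midpoint. This has probability $O(j^2/\ell+jw/\ell)=O(1/K)$.

Thus $\varphi$ has conditional mean at most $O(1/K)$ at a clean split. In expectation, the clean splits contribute at most $O(t/K)$ and the others $o(t)$. ∎

### 4.3 Proof of (B)

**Surplus messages.** A leaf with $j\ge2$ has length less than $Kjm$. Whatever the protocol does inside it, each match removes $m$ bits. So it produces $O(Kj)$ pieces, each costing $O(Kj)$ messages. Let $R$ be the sum of $(Kj)^2$ over these leaves, plus the number of failed anchors in the tree. We show that $\mathbb ER=o(t)$.

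Call a set of $j\ge2$ edits a *cluster* if it fits in $Kjm$ consecutive positions. Choosing the leftmost edit first, the expected number of clusters of size $j$ is at most
$$t\binom{t-1}{j-1}\Big(\frac{Kjm}{n}\Big)^{j-1}\le t\,e^{j}K^{-3(j-1)}.$$
So the sum of $(Kj)^2$ over all clusters has mean $O(t/K)$.

The edits of each leaf above form a cluster. A split with $r\ge2$ failed anchors gives a cluster of size $r$, with one edit from each. Different splits give different clusters, because their anchors are disjoint by the Lemma. A split with exactly one failed anchor has a spoiled cut. Together with (8), this gives $\mathbb ER=o(t)$.

It remains to show that the exact run follows the tree outside a negligible event.

**Honest matches lie in the window.** Take intervals $I\subseteq P$, and condition on which $j$ edits lie in $P$. Put $\Delta=2\sqrt{j\ln n}$. By Hoeffding's inequality, the number of deletions in $I$ is within $\Delta$ of $|I|/|P|$ times the number in $P$, except with probability at most $2n^{-8}$. The same holds for insertions. Outside a negligible event, both estimates hold for all $I$ and $P$.

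Consider a split with $r$ failed anchors. They cover an interval of length $rm$ that contains at least $r$ edits. So $r\le r/K+2\Delta$, and therefore $r\le3\Delta$. Every point $p$ of a tried anchor is within $(r+2)m$ of the midpoint. Hence
$$\Big|f(p)-\frac{f(a)+f(b)}2\Big|\le2\Delta+\frac{r+2}K\le3\Delta\le6\sqrt{\ell/K}.$$
Aligning the centres of $x$ and $y$ corresponds to the shift $(f(a)+f(b))/2$, and $|y|\ge\ell/2$. Since $K\to\infty$, every honest match lies in the window.

**No dishonest match lies in the window.** Fix the edits. Condition on a given interval being a split, and on all bits of $X$ outside its interior. By the Lemma, its piece is now determined and its interior bits are still uniform. Fix one of its first $j+1$ anchors and a dishonest shift $s$. Condition also on all bits outside that anchor.

A match requires $X_q=Y_{q+s}$ at each of the anchor's $m$ positions. Here $Y_{q+s}$ is an inserted bit or some $X_{\pi(q)}$. The partial map $\pi$ is increasing. It has no fixed point, since $\pi(q)=q$ would give $s=f(q-1)$. So $\pi$ has no cycles, and the equations determine all $m$ bits. The match therefore has probability at most $2^{-m}$.

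A window contains $O(\sqrt n)$ shifts. Each edit lies in $O(\log n)$ nodes, so $\sum_{\text{splits}}(j+1)=O(t\log n)$. The total probability is $O(tn^{1/2-c}\log n)$, which is negligible because $c>3/2$.

**The cutoff is not reached.** Outside these two events, the exact run follows the tree until the cutoff, except that a branch ends early if its test succeeds. It sends at most the messages listed in (B), plus $O(R)$ others.

Every split has length at least $2Km$. The first bound on scales therefore gives $S=O(n/(Km))$ for every input, so the listed messages take $o(n)$ bits. Reaching the cutoff thus requires $R=\Omega(n/m)$. By Markov's inequality this has probability $o(tm/n)$, which is negligible. ∎

## 5. Few edits

**Proof of (c).** We recode the hashes and the replies.

*Hashes.* The linear hash of [1], taken from [10], uses independent uniform vectors $Q_1,\dots,Q_n\in\mathbb F_2^m$. Index them by position in $X$, and put $F(p)=\sum_{q\le p}X_qQ_q$. The hash of $X(u,v]$ is then $F(v)-F(u)$, and Bob hashes his candidate with the same vectors.

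Alice sends $F(n)$ at the start, and $F(u)$ for each matched anchor $X(u,u+m]$. Bob knows the anchor, so he also knows $F(u+m)$. He can therefore compute the hash of every piece. The tree needs only $S+1$ transmitted hash values.

*Replies.* Alice knows the class of the piece being split. If one child has class 0, the other has the class of its parent. So at most seven replies are possible: "no match", four pairs without a 0, and two pairs with a 0. Use a prefix code with two bits for $(1,1)$ and three bits for each of the others.

The reply at a deepest split is $(1,1)$ unless some leaf has at least two edits. That exception has probability at most $\mathbb ER=o(t)$.

The Proposition and the error bound hold as before. By (5)–(7),
$$\frac{\mathbb EN_A}{\log n}\le c\,\mathbb E(2S+1)+\mathbb EV+o(t)\le(3t-1)c+\tfrac32t-1+\mathbf 1[t\text{ odd}]+o(t),$$
$$\mathbb EN_B\le\mathbb E(3S-1)+\mathbb E(S+1+H)+o(t)\le7t-4+o(t).$$
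The margins against (2) and (3) are $(t-2)c+t/2-\mathbf 1[t\text{ odd}]$ and $3t-5$. Both are at least $t/2$ for every $t\ge2$. ∎

**Proof of (d).** Let $d=i=1$, so that every node is balanced. A split can have $x=y$ only if $X$ is constant between the two edits, which has probability $o(1)$. So with probability $1-o(1)$ the protocol visits the whole tree, and sends at least $S$ anchors and $2S+1$ hashes.

For fixed $k$, the cuts in the first $k$ levels lie within $O(m)$ of the corresponding dyadic points. Hence $\Pr(S\ge k)\to2^{1-k}$, and $S$ converges in distribution to a geometric variable of mean $2$. By Fatou's lemma,
$$\mathbb EN_A\ge(7c-o(1))\log n,\qquad \mathbb EN_B\ge13-o(1).$$
The bounds (2) and (3) are $(5c+3)\log n$ and $11$. Since $c>3/2$, both fail. ∎
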